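\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cyc}{\mathbb{C}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\two}{\underline{2}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Wst}{W^{\mathrm{st}}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sus}{\mathrm{s}}
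\newcommand{\power}{\mathrm{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\sq}{\mathfrak{sq}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hocofib}{hocofib}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Connected power operations in the Burnside category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each odd prime $r$, Cantero-Mor\'an and Medina-Mardones constructed connected $r$-cyclic diagonals on the chains of augmented simplicial objects in a category with diagonals. We extend their theorem to augmented semi-simplicial objects in the Burnside category, where no natural diagonal is available. The extension is explicit and integral, it is unique up to natural homotopy, and it exists precisely when $r$ is prime. We prove that its power operations are the Steenrod operations of the realization spectrum. This gives combinatorial formulas for the action of the Steenrod algebra on Khovanov homology at every prime. We also prove that all of Cantero-Mor\'an's higher Steenrod squares agree with those of the Khovanov spectrum, which was known up to $\Sq^2$.
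\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Connected diagonals}

Cochain formulas for Steenrod's operations come from equivariant refinements of the $r$-fold diagonal of a space. The part of this structure that survives stabilization is a \emph{stable $r$-diagonal}, that is, a $\Cyc_r$-equivariant chain map
\[
\mu\colon \Wst\ot C\longrightarrow C^{\ot r}.
\]
Here $\Wst$ is the periodic complete resolution of the cyclic group $\Cyc_r$, with one generator $e_j$ for each $j\in\Z$. When $r$ is prime, $\mu$ defines power operations $\power^i$ of degree $i$ in mod $r$ cohomology. Cantero-Mor\'an and Medina-Mardones \cite{CM24} call $\mu$ \emph{connected} if it vanishes on $e_j\ot C_m$ for $j>(r-1)m$. This forces $\power^i=0$ for $i<0$.

Their main theorem \cite[Theorem 1.2]{CM24} concerns a category $\cC$, such as that of pointed sets, with natural diagonals and a linearization functor. For an odd prime $r$, it turns a combinatorial datum, a cyclic straightening with duality, into a natural connected $r$-diagonal on the chains of augmented simplicial objects in $\cC$.

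\subsection{The Burnside category}

The Khovanov spectrum of a link \cite{LS14a,HKK16} is not presented in this way. It is the realization of a cube in the Burnside category of finite sets and spans \cite{LLS20}. Such a cube is a special case of an augmented semi-simplicial object in that category, and we call these objects \emph{Burnside complexes}. A span sends a generator to a sum of generators, and $x\mapsto x^{\ot r}$ does not respect sums, so the theorem above does not apply. An extension to this setting at odd primes is proposed as future work in \cite[\S1.6]{CM24}.

More is known at the prime $2$. Lipshitz and Sarkar found a formula for $\Sq^2$ \cite{LS14b}, and with Lawson they asked for a description of the whole Steenrod action in terms of the Burnside functor \cite{LLS17}. Cantero-Mor\'an \cite{Can20} constructed cup-$i$ products on the mod $2$ cochains of a Burnside complex whose spans are ordered, and with them operations $\sq^i$. He proved that $\sq^1$ is the Bockstein and announced a comparison with the Steenrod squares of the realization, by way of a singular chain functor. To our knowledge that comparison has not appeared. Rajapakse \cite{Raj26} recently proved that $\sq^2=\Sq^2$, and records the equality for all $i$ as a conjecture.

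\subsection{Connected diagonals for Burnside complexes}

An \emph{order} on a Burnside complex is a total order on each fibre of the source map of each of its spans. It can be chosen arbitrarily. A diagonal is \emph{normalized} if $\mu(e_0\ot x)=x^{\ot r}$ for the generators $x$ of degree zero.

\begin{theorem}\label{thm:main}
Let $r$ be a prime and let $R$ be any commutative ring of coefficients.
\begin{enumerate}
\item The chains of ordered Burnside complexes carry a natural normalized connected $r$-diagonal, given by the formulas of Section~\ref{s:formulas}. It extends to chains with coefficients in any functor to $\cC$.
\item Every natural stable $r$-diagonal on ordered Burnside complexes is connected, and satisfies $\mu(e_0\ot x)=c\,x^{\ot r}$ in degree zero for some constant $c\in R$. Two of them are naturally homotopic if and only if their constants agree modulo $r$.
\item Every natural connected $r$-diagonal on augmented semi-simplicial pointed sets, in particular each of those in \cite{CM24}, extends to ordered Burnside complexes.
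\end{enumerate}
\end{theorem}

The setting of \cite{CM24} is the case of (1) in which every span is the identity of a point. There primality turns out to be unnecessary, whereas in Theorem~\ref{thm:main} it cannot be dropped.

\begin{proposition}\label{prop:allr}
Let $r\geq 2$.
\begin{enumerate}
\item The chains of augmented semi-simplicial objects in $\cC$, and the normalized chains of augmented simplicial objects in $\cC$, carry a natural connected $r$-diagonal extending the diagonal of $\cC$.
\item If $r$ is composite, there is a Burnside complex with four generators whose integral chains admit no normalized stable $r$-diagonal.
\end{enumerate}
\end{proposition}

\subsection{Comparison with Steenrod operations}

A finite Burnside complex $X$ has a realization spectrum $|X|$, whose cellular chain complex is the chain complex of $X$. We write $\cP^k$ for the reduced powers and $\beta$ for the Bockstein.

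\begin{theorem}\label{thm:steenrod}
Let $r$ be a prime and let $X$ be a finite ordered Burnside complex. The power operations of any natural normalized $r$-diagonal are the Steenrod operations of $|X|$. That is, $\power^i=\Sq^i$ if $r=2$, while for odd $r$
\[
\power^{2k(r-1)}=(-1)^k\cP^k,\qquad \power^{2k(r-1)+1}=\pm\beta\cP^k,
\]
and all other $\power^i$ vanish.
\end{theorem}

\begin{theorem}\label{thm:conjecture}
Cantero-Mor\'an's operation $\sq^i$ on a finite Burnside complex $X$ equals the Steenrod square $\Sq^i$ of $|X|$, for every $i$.
\end{theorem}

In particular, formula \eqref{eq:formula} computes the Steenrod operations of the Khovanov spectrum at every prime, directly from the Burnside functor of a link diagram.

\subsection{Methods and their origins}

For pointed sets, existence and uniqueness follow from acyclic models with an explicit contraction. This method goes back to Steenrod and is developed in \cite{BM23}; see also \cite{KM21}. Proposition~\ref{prop:allr}(1) needs little more.

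To pass to spans we describe a natural diagonal by one coefficient for each $r$-tuple of arrows with a common source. The tuples that do not occur for pointed sets are permuted freely by $\Cyc_r$, so their coefficients can be solved for without obstruction. The same freeness underlies the Tate diagonal \cite[\S III.1]{NS18}, although we do not use that theory. The idea of ordering the spans is from \cite{Can20}.

For the comparison we show that, after enough suspensions, the homology of a Burnside complex is carried by one that takes values in pointed sets. The construction adapts the functor $\Gamma^+$ of Barratt and Eccles \cite{BE74}. It follows that a stable operation on Burnside complexes is determined by its values on pointed sets.

\subsection{Outline}

Sections~\ref{s:prelim} and~\ref{s:diagonals} fix conventions. Theorem~\ref{thm:main} and Proposition~\ref{prop:allr} are proved in Section~\ref{s:natural}, and Section~\ref{s:suspension} treats suspension. Section~\ref{s:models} constructs the set-valued models, which are used in Section~\ref{s:comparison} to prove Theorems~\ref{thm:steenrod} and~\ref{thm:conjecture}. The formulas are collected in Section~\ref{s:formulas}.

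\section{Preliminaries}\label{s:prelim}

\subsection{Chain complexes and signs}

Fix $r\geq2$ and a commutative ring $R$. Tensor products follow the Koszul convention. The generator $\rho$ of $\Cyc_r$ acts on $C^{\ot r}$ by moving the last factor to the front, with the Koszul sign. A linear map $F$ of degree $d$ has differential $\delta F=\partial F-(-1)^dF\partial$. The right suspension $\sus C$ has differential $\partial(\sus x)=\sus(\partial x)$.

\subsection{Burnside complexes}

Let $\I$ be the opposite of the category of ordinals $[n]$, $n\geq-1$, and increasing injections. The arrows out of $[n]$ are the face operators $d_U$, where $U\subset[n]$ is the set of deleted vertices.

\begin{definition}
A \emph{Burnside diagram} on a category $\mathsf B$ is a small category $X$ with a functor $X\to\mathsf B$ such that:
\begin{enumerate}
\item[(B1)] each object of $X$ is the source of finitely many arrows;
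\item[(B2)] for each arrow $u$ of $X$, every factorization of its image as a composite of two arrows lifts to a unique factorization of $u$.
\end{enumerate}
A \emph{Burnside complex} is a Burnside diagram on $\I$. It is \emph{finite} if it has finitely many objects.
\end{definition}

This is a standard way to encode a strictly unital pseudofunctor from $\mathsf B$ to sets and locally finite spans. The arrows of $X$ over an arrow $f$ form the span assigned to $f$, and (B2) says that composition gives the coherence bijections. Burnside complexes are therefore the objects studied in \cite{Can20}.

Let $X$ be a Burnside complex and let $X_n$ be the set of its objects over $[n]$. We give $x\in X_n$ the degree $|x|=n+1$, as in the right-suspended chains of \cite{CM24}. An arrow $u$ over $d_U$ has \emph{type} $U$, and its target is $t(u)$. If $u=wv$, we call $v$ an \emph{initial factor} of $u$. By (B2), $u$ has exactly one initial factor $u|_V$ of each type $V\subset U$. An arrow $v$ of type $\{i\}$ is \emph{elementary}, and we put $\sgn(v)=(-1)^i$. The chain complex $C(X)$ is free on the objects of $X$, with
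\[
\partial x=\sum_v\sgn(v)\,t(v),
\]
where $v$ runs over the elementary arrows out of $x$. We write $H_*(X)$ and $H^*(X)$ for its homology and cohomology.

We say that $X$ is \emph{of set type} if there is at most one arrow of each source and type. Such a complex is an augmented semi-simplicial pointed set with its base points removed; a missing arrow is a face equal to the base point. An example is the standard augmented simplex $\triangle_+^{m-1}$, whose top cell $\iota_m$ has degree $m$.

\subsection{Maps and orders}

A \emph{subcomplex} $X'\subset X$ is a full subcategory containing the target of every arrow whose source it contains. The remaining objects span the \emph{quotient} $X/X'$, and there is a projection $C(X)\to C(X/X')$. A \emph{covering} is a functor over $\I$ that is bijective on the arrows out of each object. It also induces a chain map. Inclusions of subcomplexes are coverings.

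An \emph{order} on $X$ is a total order on each set of arrows with given source and type. Subcomplexes and quotients inherit orders, and every order on a subcomplex extends to $X$. A covering is \emph{ordered} if it preserves these orders. Throughout, \emph{natural} means compatible with ordered coverings and with projections to quotients. A complex of set type has a unique order, and its coverings and projections are maps of augmented semi-simplicial pointed sets.

The \emph{slice} $X_x$ is the category of arrows out of an object $x$. The target functor $X_x\to X$ is a covering, and we give $X_x$ the order that makes it an ordered one.

\subsection{Joins, suspensions and cubes}

The join of ordinals $\I\times\I\to\I$ is bijective on the arrows out of each object. Composing with it turns a Burnside diagram on $\I^n$ into a Burnside complex, whose chain complex is the total complex. Applied to $X\times X'$ this gives the join $X*X'$, with $C(X*X')=C(X)\ot C(X')$.

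Let $P\subset\two\subset\I$ be the full subcategories on $\{[0]\}$ and on $\{[0],[-1]\}$. The \emph{right} and \emph{left suspensions} of $X$ are $\sus X=X*P$ and $\Sigma X=P*X$. They have the arrows, and hence the orders, of $X$, and $C(\sus X)=\sus C(X)$. The cones $X*\two$ and $\two*X$ contain $X$ as a subcomplex, with quotients $\sus X$ and $\Sigma X$. A cube in the Burnside category is a Burnside diagram on $\two^n\subset\I^n$, and we regard it as a Burnside complex in the same way.

\section{Cyclic diagonals and power operations}\label{s:diagonals}

Put $\tau_j=1+\rho+\dots+\rho^{r-1}$ for even $j$ and $\tau_j=\rho-1$ for odd $j$. The complex $\Wst$ is free over $R[\Cyc_r]$ on generators $e_j$, $j\in\Z$, with $\partial e_j=\tau_je_{j-1}$. It is acyclic. Let $W$ be its quotient by the negative degrees.

Writing $\mu_j=\mu(e_j\ot-)$, a stable $r$-diagonal on $C$ is a family of maps $\mu_j\colon C\to C^{\ot r}$ of degree $j$ such that
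\begin{equation}\label{eq:diagonal}
\partial\mu_j(x)=\tau_j\mu_{j-1}(x)+(-1)^j\mu_j(\partial x).
\end{equation}
It is connected if $\mu_j(C_m)=0$ for $j>(r-1)m$; see \cite[\S3.3]{CM24}.

In the rest of this section $r$ is prime and $R=\F_r$. For a cochain $\alpha$ put $\alpha^{\ot r}(y_1\ot\dots\ot y_r)=\alpha(y_1)\cdots\alpha(y_r)$.

\begin{lemma}\label{lem:D}
If $\alpha$ is an $m$-cocycle, then $D_j(\alpha)=\alpha^{\ot r}\circ\mu_j$ is a cocycle of degree $rm-j$. Its class depends only on the class of $\alpha$ and on the equivariant homotopy class of $\mu$.
\end{lemma}

\begin{proof}
The cocycle $\alpha^{\ot r}$ is invariant, so it annihilates the image of every $\tau_j$. Applying it to \eqref{eq:diagonal}, and to the corresponding equation for a homotopy, shows that $D_j(\alpha)$ is a cocycle and that homotopic equivariant maps give cohomologous results.

Two cohomologous cocycles factor as $\pi_0b$ and $\pi_1b$, where $b\colon C\to B$ is a chain map to the path object of $\F_r[m]$. The projections $\pi_0,\pi_1$ have a common section $u$, which is a quasi-isomorphism. The cone of $u^{\ot r}$ is bounded and acyclic, so its truncations give a finite filtration with equivariantly contractible quotients. Since $\Wst\ot C$ is free in each degree, $u^{\ot r}$ induces a bijection on equivariant homotopy classes of maps out of it. Hence $\pi_0^{\ot r}b^{\ot r}\mu$ and $\pi_1^{\ot r}b^{\ot r}\mu$ are equivariantly homotopic.
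\end{proof}

We recall Steenrod's construction; see \cite[Chapter VII]{SE62} and \cite[\S\S7--8]{May70}. The chains of semi-simplicial sets carry a natural equivariant chain map $\Phi\colon W\ot C\to C^{\ot r}$ with $\Phi(e_0\ot v)=v^{\ot r}$ on vertices. Composing with $\Wst\to W$ gives a stable diagonal. For it, $D_{(r-1)m}$ acts on $H^m$ as multiplication by a unit $\nu_m\in\F_r$. This unit is $1$ for $r=2$ and $\pm\big(\frac{r-1}{2}!\big)^m$ for odd $r$. The operations
\begin{equation}\label{eq:P}
\power^i=\nu_m^{-1}D_{(r-1)m-i}\colon H^m\longrightarrow H^{m+i}
\end{equation}
are then $\power^i=\Sq^i$ for $r=2$. For odd $r$ they satisfy
\begin{equation}\label{eq:classical}
\power^{2k(r-1)}=(-1)^k\cP^k,\qquad \power^{2k(r-1)+1}=\pm\beta\cP^k,
\end{equation}
with a sign depending only on $m$ and $k$, and the others vanish.

We use \eqref{eq:P} to define the power operations of any stable diagonal. They agree with those of \cite{CM24} up to sign.

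\section{Natural diagonals}\label{s:natural}

An \emph{operation of degree $d$} is a natural family of $\Cyc_r$-equivariant linear maps $F\colon\Wst\ot C(X)\to C(X)^{\ot r}$ of degree $d$, indexed by the ordered Burnside complexes. Operations form a chain complex $\cN$ under $\delta$. Natural stable diagonals are its $0$-cycles, and they are naturally homotopic if they differ by a boundary. Let $\cN^\set$ be the analogous complex for Burnside complexes of set type. Restricting first to these, and then to a single object of degree zero, gives chain maps
\begin{equation}\label{eq:restrictions}
\cN\longrightarrow\cN^\set\longrightarrow\Hom_{\Cyc_r}(\Wst,R).
\end{equation}
We will show that both are surjective quasi-isomorphisms when $r$ is prime.

\subsection{Coefficients of an operation}

A \emph{tuple at $x$} is a sequence $\sigma=(u_1,\dots,u_r)$ of arrows out of $x$. If their types are $U_1,\dots,U_r$, its \emph{length} is $\ell(\sigma)=\sum_k|U_k|$. We put $t(\sigma)=t(u_1)\ot\dots\ot t(u_r)$. The tuples at $x$ are the basis of $C(X_x)^{\ot r}$.

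Let $X_\sigma$ be the quotient of $X_x$ whose objects are the initial factors of the $u_k$. Two tuples, possibly in different complexes, are \emph{equivalent} if there is an ordered isomorphism $X_\sigma\cong X'_{\sigma'}$ sending each $u_k$ to $u_k'$. The complexes $X_\sigma$ are finite, so the equivalence classes $[\sigma]$ form a set.

We call $\sigma$ \emph{flat} if $X_\sigma$ is of set type. Equivalently, $u_k$ and $u_l$ have the same initial factor of type $U_k\cap U_l$ for all $k,l$. The class of a flat tuple is determined by $|x|$ and $U_1,\dots,U_r$, and it has exactly one representative at the top cell of a standard simplex.

\begin{lemma}\label{lem:coefficients}
Operations of degree $d$ correspond bijectively to $R$-valued functions $[\sigma]\mapsto F[\sigma]$ on the classes of tuples, through
\begin{equation}\label{eq:coefficients}
F(e_j\ot x)=\sum_\sigma F[\sigma]\,t(\sigma).
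\end{equation}
The sum runs over the tuples at $x$ of length $(r-1)|x|-j-d$. The same holds for $\cN^\set$ and flat classes, and $\cN\to\cN^\set$ is restriction of functions.
\end{lemma}

\begin{proof}
Given an operation, let $F[\sigma]$ be the coefficient of $\sigma$ in $F(e_j\ot\id_x)\in C(X_\sigma)^{\ot r}$, where $j$ is determined by the length of $\sigma$. By naturality it depends only on the class of $\sigma$. Naturality for the projection from $X_x$ to $X_\sigma$ shows that it is also the coefficient of $\sigma$ computed in $X_x$. Naturality for the covering $X_x\to X$ then gives \eqref{eq:coefficients}.

Conversely, define $F$ by \eqref{eq:coefficients}. Ordered coverings induce ordered isomorphisms of slices, so $F$ commutes with them. If no $t(u_k)$ lies in a subcomplex $X'$, then neither does the target of any initial factor, so $X_\sigma$ is the same in $X$ and in $X/X'$. All other tuples contribute zero after projection. Thus $F$ is natural. The two constructions are mutually inverse.

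Slices and quotients of complexes of set type are of set type, so the same argument applies to them.
\end{proof}

Since lengths are non-negative, \emph{every natural stable diagonal is connected}.

\begin{lemma}\label{lem:free}
If $r$ is prime, $\Cyc_r$ acts freely by rotation on the classes of non-flat tuples.
\end{lemma}

\begin{proof}
An ordered automorphism of $X_\sigma$ fixes the initial object $\id_x$. It therefore preserves the finite totally ordered set of arrows of each type out of $\id_x$, and so it is the identity. A rotation that fixes $[\sigma]$ thus fixes $\sigma$. If the rotation is nontrivial, primality gives $u_1=\dots=u_r$, and $\sigma$ is flat.
\end{proof}

\subsection{Complexes of set type}

For $m\geq1$, prepending the vertex $0$ is a contraction of $C(\triangle_+^{m-1})$; it sends faces that already contain $0$ to zero. Applying it to the first tensor factor gives a contraction $h$ of $C(\triangle_+^{m-1})^{\ot r}$.

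\begin{proposition}\label{prop:set}
For every $r\geq2$, the map $\cN^\set\to\Hom_{\Cyc_r}(\Wst,R)$ is a surjective quasi-isomorphism. A normalized cycle $\mu^\set$ is given by $\mu^\set_0(\iota_0)=\iota_0^{\ot r}$, by $\mu^\set_j=0$ for $j<0$, and by
\begin{equation}\label{eq:setrecursion}
\mu^\set_j(\iota_m)=h\big(\tau_j\mu^\set_{j-1}(\iota_m)+(-1)^j\mu^\set_j(\partial\iota_m)\big),\qquad m\geq1.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coefficients}, an element of $\cN^\set$ is determined by its values on the $e_j\ot\iota_m$, and these can be prescribed freely. The map in question retains the values with $m=0$, so it is surjective.

Let $F$ be a cycle of degree $d$ in its kernel. Set $H(e_j\ot\iota_0)=0$, and for $z=e_j\ot\iota_m$ with $m\geq1$ set
\[
H(z)=h\big(F(z)-(-1)^dH(\partial z)\big).
\]
This is a recursion on $m$ and then on $j$. It starts because $C(\triangle_+^{m-1})^{\ot r}$ vanishes in negative degrees. Assume inductively that $\delta H=F$ on the terms of $\partial z$. Then $\partial H(\partial z)=F(\partial z)$, so the argument of $h$ is a cycle, and hence $\delta H(z)=F(z)$. The kernel is therefore acyclic. The same induction shows that \eqref{eq:setrecursion} satisfies \eqref{eq:diagonal}.
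\end{proof}

If $Z$ is of set type, let $Z^+$ be the pointed semi-simplicial set whose $m$-simplices are the base point and the objects of degree $m$. Its faces are those of $Z$, together with $d_m=*$. Then $C(Z)$ is the chain complex of $Z^+$ relative to its base points.

\begin{corollary}\label{cor:set}
Let $r$ be prime and $R=\F_r$. On a complex $Z$ of set type, the operations $D_j$ of a natural normalized diagonal are Steenrod's operations $D_j$ on $\widetilde H^*(Z^+)$.
\end{corollary}

\begin{proof}
Steenrod's map $\Phi$, applied to $Z^+$, is a normalized cycle of $\cN^\set$. By Proposition~\ref{prop:set} any two normalized cycles are homologous. Now apply Lemma~\ref{lem:D}.
\end{proof}

\subsection{Extension to spans}

On operations of degree $d$ we have $\delta=\delta_0+\delta_+$, where
\begin{align*}
(\delta_0F)(e_j\ot x)&=-(-1)^d\,\tau_jF(e_{j-1}\ot x),\\
(\delta_+F)(e_j\ot x)&=\partial F(e_j\ot x)-(-1)^{d+j}F(e_j\ot\partial x).
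\end{align*}
We read off their coefficients in the slice $X_x$. The coefficient $(\delta_0F)[\sigma]$ involves only the rotations of $\sigma$. The coefficient $(\delta_+F)[\sigma]$ involves only shorter tuples. These arise by removing a final elementary factor from one entry, or a common initial elementary factor from all entries.

\begin{proposition}\label{prop:extension}
If $r$ is prime, $\cN\to\cN^\set$ is a surjective quasi-isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coefficients} the map is surjective, and its kernel $\mathcal J$ consists of the functions that vanish on flat classes.

By Lemma~\ref{lem:free}, the functions supported on one orbit of non-flat classes form a free $R[\Cyc_r]$-module of rank one. The Koszul signs in the action only change the signs of a basis. As the degree $d$ varies, $\delta_0$ acts on this module alternately by $\pm(\rho-1)$ and by $\pm(1+\dots+\rho^{r-1})$. The resulting complex is acyclic. Hence so is the product of these complexes over all non-flat orbits of a given length.

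Let $F\in\mathcal J$ be a cycle. We construct $H_\ell\in\mathcal J$, supported in length $\ell$, such that $F-\delta(H_0+\dots+H_\ell)$ vanishes in lengths at most $\ell$. Suppose that $H_0,\dots,H_{\ell-1}$ are given. Then $F'=F-\delta(H_0+\dots+H_{\ell-1})$ is a cycle of $\mathcal J$ that vanishes in lengths below $\ell$. The length $\ell$ part of the equation $\delta F'=0$ says that $\delta_0$ annihilates the length $\ell$ part of $F'$. That part is therefore $\delta_0H_\ell$ for some $H_\ell$, as required.

The sum $H=\sum_\ell H_\ell$ is a well-defined function on classes, and $\delta H=F$. Thus $\mathcal J$ is acyclic.
\end{proof}

\subsection{Coefficients in a category with diagonals}\label{ss:categories}

Of the structure on $\cC$ in \cite[\S2.2]{CM24} we use only a functor $L$ from $\cC$ to $R$-modules and a natural transformation $\Delta\colon L\to L^{\ot r}$ with $\rho\Delta=\Delta$. Given a Burnside complex $X$ and a functor $Y\colon X\to\cC$, put
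\[
C(X;Y)=\bigoplus_xLY(x),\qquad \partial y=\sum_v\sgn(v)\,LY(v)(y),
\]
with $LY(x)$ in degree $|x|$. For $X=\I$ this is the chain complex of an augmented semi-simplicial object in $\cC$.

\begin{lemma}\label{lem:categories}
A cycle $\mu\in\cN_0$ induces a connected diagonal on $C(X;Y)$, natural in $Y$. If $X$ is of set type, a cycle of $\cN^\set_0$ suffices.
\end{lemma}

\begin{proof}
For $y\in LY(x)$ define $\chi_y\colon C(X_x)^{\ot r}\to C(X;Y)^{\ot r}$ by
\[
\chi_y(u_1\ot\dots\ot u_r)=\big(LY(u_1)\ot\dots\ot LY(u_r)\big)\Delta(y).
\]
This is a chain map, linear in $y$, and it is equivariant because $\rho\Delta=\Delta$. Put $\mu_j(y)=\chi_y(\mu_j(\id_x))$.

Let $v$ be an arrow out of $x$. Precomposition with $v$ is an ordered covering $X_{t(v)}\to X_x$. By naturality of $\Delta$, composing $\chi_y$ with the map induced by this covering gives $\chi_{LY(v)(y)}$. Hence $\chi_y(\mu_j(v))=\mu_j(LY(v)(y))$. Applying $\chi_y$ to \eqref{eq:diagonal} for $\id_x$ therefore gives \eqref{eq:diagonal} for $y$. Connectedness and naturality are immediate from the definition.
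\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:set} and~\ref{prop:extension}, both maps in \eqref{eq:restrictions} are surjective with acyclic kernel. Cycles therefore lift along them. This proves (3), and lifting $\mu^\set$ and applying Lemma~\ref{lem:categories} proves (1). The lift is written out in Section~\ref{s:formulas}. Finally, $H_0\Hom_{\Cyc_r}(\Wst,R)=R/rR$, and the class of a diagonal in this group is its constant $c$. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:allr}]
For semi-simplicial objects, apply Lemma~\ref{lem:categories} to $\mu^\set$ and $X=\I$. For simplicial objects, the normalized chain complex is a natural retract of the unnormalized one. Precomposing with the inclusion and postcomposing with the $r$-th tensor power of the retraction gives a connected diagonal on it. This proves (1).

For (2), take an object $x$ of degree one with one arrow to each of three objects $y_1,y_2,y_3$ of degree zero. Let $V=\Z y_1\oplus\Z y_2$. There is a chain map $C(X)\to V$ that fixes $y_1$ and $y_2$ and sends $y_3$ to $-y_1-y_2$. Suppose that $\mu$ is a normalized stable diagonal. Applying the $r$-th tensor power of this chain map to \eqref{eq:diagonal} with $j=0$ shows that
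\[
y_1^{\ot r}+y_2^{\ot r}+(-1)^r(y_1+y_2)^{\ot r}\in\tau_0\,V^{\ot r}.
\]
Write $r=ab$ with $a,b>1$. The word $(y_1\ot y_2^{\ot(a-1)})^{\ot b}$ has a stabilizer of order $b$, so its coefficient in any element of $\tau_0V^{\ot r}$ is divisible by $b$. Its coefficient above is $\pm1$, a contradiction.
\end{proof}

\section{Suspension}\label{s:suspension}

In this section and the next two, $r$ is prime and $R=\F_r$. Let $\mu$ be a natural normalized diagonal on ordered Burnside complexes. For a cochain $\alpha$ on $X$, define $\sus\alpha$ by $(\sus\alpha)(\sus x)=\alpha(x)$.

\begin{proposition}\label{prop:suspension}
For every $\alpha\in H^m(X)$ we have $\power^i(\sus\alpha)=\sus\,\power^i(\alpha)$.
\end{proposition}

\begin{proof}
The Koszul isomorphism $\theta\colon C(X)^{\ot r}\to C(\sus X)^{\ot r}$, given by
\[
\theta(y_1\ot\dots\ot y_r)=(-1)^{\sum_k(k-1)|y_k|}\,\sus y_1\ot\dots\ot\sus y_r,
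\]
commutes with $\partial$. It is equivariant because an $r$-cycle has sign $1$ in $\F_r$. We also have $\tau_{j+r-1}=\tau_j$ and $(-1)^{r-1}=1$ over $\F_r$. Therefore
\begin{equation}\label{eq:shift}
\mu'_j(x)=\theta^{-1}\mu_{j+r-1}(\sus x)
\end{equation}
satisfies \eqref{eq:diagonal} and defines a natural stable diagonal. Corollary~\ref{cor:set}, applied to a single object of degree one, shows that its constant is $\nu_1$. By Theorem~\ref{thm:main}(2), $\mu'$ is homotopic to $\nu_1\mu$.

Put $\epsilon_m=(-1)^{m\binom r2}$, so that $(\sus\alpha)^{\ot r}\circ\theta=\epsilon_m\alpha^{\ot r}$. By Lemma~\ref{lem:D},
\[
D_{j+r-1}(\sus\alpha)=\epsilon_m\nu_1\,\sus D_j(\alpha).
\]
Taking a single object of degree $m$ and $j=(r-1)m$ gives $\nu_{m+1}=\epsilon_m\nu_1\nu_m$. Dividing the displayed equation by this one proves the claim.
\end{proof}

\begin{remark}
For odd $r$, formula \eqref{eq:shift} transports connected diagonals between $C$ and $\sus C$ over any ring. Our results thus apply equally if $X_n$ is placed in degree $n$.
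\end{remark}

\section{Set-valued models}\label{s:models}

The aim of this section is the following approximation result.

\begin{proposition}\label{prop:model}
Let $X$ be a finite Burnside complex and let $q\geq1$. There is a Burnside complex $M$ with subcomplexes $\sus^{q+1}X$ and $Z$ such that:
\begin{enumerate}
\item $Z$ is of set type;
\item $H_*(\sus^{q+1}X)\to H_*(M)$ is an isomorphism;
\item $H_d(Z)\to H_d(M)$ is surjective for $d\leq2q$.
\end{enumerate}
The same holds with $\Sigma^{q+1}X$ in place of $\sus^{q+1}X$.
\end{proposition}

\subsection{Configurations}

Let $S=\triangle^q/\partial\triangle^q$ be the simplicial sphere. Its simplices other than the base points, degenerate or not, form a Burnside complex $\bar S$ of set type with no objects over $[-1]$. The nondegenerate $q$-simplex is a subcomplex by itself, and it carries the homology of $\bar S$. Consider the Burnside diagram $Q=X\times\bar S$ on $\I^2$. As a Burnside complex it contains $\sus^{q+1}X$, and by the K\"unneth theorem this inclusion is a homology isomorphism.

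Let $A$ be a finite set with labels $x_a\in X_n$. For $U\subset[n]$ put
\[
A_U=\{(a,u)\mid a\in A,\ u\text{ an arrow of type }U\text{ out of }x_a\}.
\]
A \emph{system of orders} on $A$ is a choice of total order on every $A_U$. No compatibility between these orders is required.

\begin{definition}
Let $n\geq-1$ and $m\geq0$. An \emph{$(n,m)$-configuration} consists of a finite set $A$ of \emph{points}, labels $(x_a,z_a)\in X_n\times\bar S_m$, and $m+1$ systems of orders $o_0,\dots,o_m$ on $A$. Let $Y_{n,m}$ be the set of their isomorphism classes, pointed by the empty configuration. Put $Y_{n,-1}=*$.
\end{definition}

Since $o_0$ orders $A_\emptyset=A$, an isomorphism between two configurations is unique. We may therefore speak of the points of an element $y\in Y_{n,m}$.

For an arrow $f=(d_U,d_V)$ of $\I^2$ out of $([n],[m])$, define $fy$ as follows. Its points are the pairs $(a,w)$, where $a$ is a point of $y$ and $w$ is an arrow of $Q$ over $f$ out of the label of $a$. The label of $(a,w)$ is $t(w)$. These points form the subset $A'\subset A_U$ on which $d_Vz_a\neq*$. By (B2), composition embeds each $A'_{U'}$ in $A_{U''}$, where $d_{U''}=d_{U'}d_U$. The systems of orders of $fy$ are the restrictions of the $o_i$ with $i\notin V$.

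By (B2) again, composition identifies the points of $g(fy)$ with those of $(gf)y$. This identification preserves labels and orders. Hence $Y$ is a functor from $\I^2$ to pointed sets. Let $Z$ be the corresponding Burnside diagram of set type. Sending a configuration to the sum of its labels is a map of double complexes
\[
\phi\colon C(Z)\longrightarrow C(Q).
\]

\subsection{The stable range}

\begin{lemma}\label{lem:range}
The map $\phi$ is surjective on homology in degrees at most $2q$.
\end{lemma}

\begin{proof}
Fix $n$. The sets $Y_{n,\bullet}$ form a pointed simplicial set, whose $i$-th degeneracy applies $s_i$ to the $z_a$ and repeats $o_i$. Up to a shift, the $n$-th column of $\phi$ is a map of reduced unnormalized chains
\[
\phi_n\colon\widetilde C_*(Y_{n,\bullet})\longrightarrow R[X_n]\ot\widetilde C_*(S).
\]
Let $F_c\subset Y_{n,\bullet}$ consist of the configurations with at most $c$ points. Numbering the points shows that, for $c\geq1$,
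\[
F_c/F_{c-1}\cong\Big(\bigvee_{\mathbf x\in X_n^c}S^{\wedge c}\wedge E(O_{\mathbf x})_+\Big)\Big/\,\Sym_c .
\]
Here $O_{\mathbf x}$ is the non-empty set of systems of orders on $\{1,\dots,c\}$ with labels $\mathbf x$, and $E(O)$ is the contractible simplicial set with $E(O)_m=O^{m+1}$. The symmetric group $\Sym_c$ acts freely away from the base point, because $o_0$ orders the points. The reduced chains of the wedge are thus a non-negatively graded complex of free $R[\Sym_c]$-modules with no homology below degree $cq$. Their coinvariants have no homology below degree $cq$ either. It follows that $\widetilde H_m(F_1)\to\widetilde H_m(Y_{n,\bullet})$ is surjective for $m<2q$.

On $F_1=\bigvee_{x}S\wedge E(O_x)_+$ the map $\phi_n$ is induced by the projection to $\bigvee_xS$, which is a homology isomorphism. Hence $\phi_n$ is surjective on homology in all degrees, and bijective in degrees below $2q$. Its mapping cone therefore has no homology in degrees at most $2q$.

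The total degree in bidegree $(n,m)$ is $n+m+2\geq m$, and there are finitely many columns. Filtering by columns shows that the mapping cone of $\phi$ has no homology in degrees at most $2q$.
\end{proof}

\subsection{The mapping cylinder}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
We define $M$ as a Burnside diagram on $\I^2\times\two$. Over $[-1]\in\two$ place $Z\sqcup Q$. Over $[0]\in\two$ place a second copy of $Z$, with objects $\bar y$. The arrows out of $\bar y$ over $(f,[0]\to[-1])$ are the following:
\begin{itemize}
\item one arrow to $fy\in Z$, if $fy$ is not empty;
\item for each point of $fy$, one arrow to its label in $Q$.
\end{itemize}
Such an arrow is composed with arrows in either copy of $Z$ by means of the equality $g(fy)=(gf)y$. It is composed with arrows of $Q$ by noting that a point of $fy$, together with an arrow over $g$ out of its label, is a point of $(gf)y$. Associativity follows from associativity in $Q$.

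Condition (B1) is clear. For (B2), consider an arrow out of $\bar y$ over $(gf,[0]\to[-1])$. Its existence implies that $fy$ is not empty, so it factors uniquely through $\bar y\to\overline{fy}$. It also factors uniquely through an arrow over $(f,[0]\to[-1])$. For an arrow into $Z$ this is again because $fy$ is not empty. For an arrow into $Q$ it is because the description of the points of $(gf)y$ just given is a bijection.

Now regard $M$ as a Burnside complex. It contains $Z$ and $Q$ as subcomplexes, and
\[
\partial\bar y=\overline{\partial y}+(-1)^{|y|}\big(y+\phi(y)\big).
\]
The quotient $C(M)/C(Q)$ is the cone on the identity of $C(Z)$. So the inclusions $\sus^{q+1}X\subset Q\subset M$ are homology isomorphisms. A cycle $z$ of $Z$ is homologous in $M$ to $-\phi(z)$, and (3) follows from Lemma~\ref{lem:range}.

For the left suspension, join the factors of $\I^2\times\two$ in the opposite order. This changes the chain complexes only by Koszul isomorphisms.
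\end{proof}

\subsection{Detection}

\begin{theorem}\label{thm:detection}
Let $\Theta\colon H^m(X)\to H^{m+i}(X)$ be functions defined for all $m$ and all finite ordered Burnside complexes $X$. Suppose that they are natural for inclusions of subcomplexes and vanish on complexes of set type. If $\alpha\in H^m(X)$ and $q>\max(m+i,0)$, then
\[
\Theta(\sus^{q+1}\alpha)=0\qquad\text{and}\qquad\Theta(\Sigma^{q+1}\alpha)=0.
\]
In particular, $\Theta=0$ if it commutes with either of the two suspensions.
\end{theorem}

\begin{proof}
The two cases are alike, so we treat the first. Put $X'=\sus^{q+1}X$ and $d=m+i+q+1\leq2q$. Take $M$ and $Z$ from Proposition~\ref{prop:model}, and extend the order of $X'$ to $M$. The class $\sus^{q+1}\alpha$ is the restriction of a class $\tilde\alpha$ on $M$.

Let $z$ be a $d$-cycle of $X'$. There are a cycle $z'$ of $Z$ and a chain $w$ of $M$ with $\partial w=z-z'$. By (B1), some finite subcomplex $M'$ contains $X'$ and the supports of $z'$ and $w$. Then
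\[
\langle\Theta(\sus^{q+1}\alpha),z\rangle=\langle\Theta(\tilde\alpha|_{M'}),z\rangle=\langle\Theta(\tilde\alpha|_{M'}),z'\rangle=\langle\Theta(\tilde\alpha|_{M'\cap Z}),z'\rangle=0.
\]
Since the coefficients form a field, $\Theta(\sus^{q+1}\alpha)=0$.
\end{proof}

\section{Comparison with Steenrod operations}\label{s:comparison}

\subsection{Realization}

Let $K$ be the functor from the Burnside category of finite sets to spectra that sends $A$ to the $K$-theory of finite sets over $A$; see \cite{LLS17} and \cite[\S8]{LLS20}. We use only that $K$ is a homotopy coherent functor that preserves finite coproducts and sends a point to the sphere spectrum. It follows that $H_0K$ is the linearization of spans, and that $K$ restricts to $\Sigma^\infty$ on finite pointed sets. The realization of a finite Burnside complex is
\[
|X|=\hocofib\Big(\hocolim_{n\geq0}K(X_n)\longrightarrow K(X_{-1})\Big).
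\]
Its skeletal filtration has cellular chain complex $C(X)$. The Steenrod algebra therefore acts on $H^*(X)$.

If $X$ comes from a cube $F$, then $|X|$ is the iterated mapping cone of $K\circ F$, which is one of the equivalent definitions of the realization of $F$ \cite{LLS17,LLS20}. For the Khovanov functor of a link diagram it is a shift of the Khovanov spectrum \cite[Theorem 3]{LLS20}.

\begin{lemma}\label{lem:topological}
The operations $\Sq^i$ and $\cP^k$ on $H^*(X)$ are natural for inclusions of subcomplexes and commute with both suspensions. If $Z$ is of set type, they agree with those on $\widetilde H^*(Z^+)$.
\end{lemma}

\begin{proof}
A subcomplex $X'\subset X$ gives split cofibre sequences $K(X'_n)\to K(X_n)\to K((X/X')_n)$, natural in $[n]$. It thus gives a cofibre sequence $|X'|\to|X|\to|X/X'|$ that realizes the exact sequence of chain complexes. This proves naturality. For the inclusions of $X$ in its two cones, the connecting maps are the two suspension isomorphisms, up to sign. Hence the operations commute with suspension. The signs here depend at most on the degree modulo $4$, and the degree of $\cP^k$ is divisible by $4$.

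If $Z$ is of set type, then $\sus Z$ has no objects over $[-1]$ and is the pointed semi-simplicial set $Z^+$. So $|\sus Z|$ is the suspension of the suspension spectrum of the realization of $Z^+$, with the same cells. The last claim follows.
\end{proof}

\subsection{Proofs of the comparison theorems}

\begin{proof}[Proof of Theorem~\ref{thm:steenrod}]
For each $i$, let $\Theta$ be the difference between $\power^i$ and the operation of $|X|$ that the theorem says it equals. In the Bockstein case we use, in each degree, the sign of \eqref{eq:classical}. The functions $\Theta$ are natural for inclusions. They vanish on complexes of set type by Corollary~\ref{cor:set}, Lemma~\ref{lem:topological} and Steenrod's identities in Section~\ref{s:diagonals}. Theorem~\ref{thm:detection} now shows that the asserted identity holds for $\sus^{q+1}\alpha$ when $q$ is large.

By Proposition~\ref{prop:suspension} and Lemma~\ref{lem:topological}, the operations $\power^i$, $\Sq^i$ and $\cP^k$ commute with $\sus$, and $\beta$ does so up to sign. Hence the identity holds for $\alpha$.
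\end{proof}

In particular, the power operations do not depend on the order.

\begin{proof}[Proof of Theorem~\ref{thm:conjecture}]
We use three results from \cite{Can20}, found in the two theorems of its introduction and in its Section~5:
\begin{enumerate}
\item[(a)] the $\sq^i$ are independent of the order and natural for all maps of Burnside complexes;
\item[(b)] they commute with suspension;
\item[(c)] on a semi-simplicial set they are the Steenrod squares.
\end{enumerate}
The argument applies to either suspension. Put $\Theta=\sq^i-\Sq^i$. By (a), (b) and Lemma~\ref{lem:topological}, $\Theta$ is natural for inclusions and commutes with suspension.

Let $Z$ be of set type. Its suspension is the quotient of a pointed semi-simplicial set $Y$ by its base points. These form a retract of $Y$, so the projection is injective on cohomology. By (a) and (c), $\sq^i$ acts on the suspension of $Z$ as the Steenrod square of $\widetilde H^*(Y)$. So does $\Sq^i$, as in the proof of Lemma~\ref{lem:topological}. Thus $\Theta$ vanishes on the suspension of $Z$, and hence on $Z$. Theorem~\ref{thm:detection} gives $\Theta=0$.
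\end{proof}

\section{Explicit formulae}\label{s:formulas}

Let $r$ be prime and let $X$ be an ordered Burnside complex. The diagonal of Theorem~\ref{thm:main}(1) is
\[
\mu_j(x)=\sum_{\ell(\sigma)=(r-1)|x|-j}\kappa(\sigma)\,t(\sigma).
\]
The integer $\kappa(\sigma)$ attached to a tuple $\sigma=(u_1,\dots,u_r)$ at $x$, of types $U_1,\dots,U_r$, is defined by recursion on its length.

If $\sigma$ is flat and $|x|=m$, then $\kappa(\sigma)$ is the coefficient of $d_{U_1}\iota_m\ot\dots\ot d_{U_r}\iota_m$ in \eqref{eq:setrecursion}. The coefficients of any other natural diagonal on pointed sets may be used instead, which makes Theorem~\ref{thm:main}(3) explicit too.

If $\sigma$ is not flat, put $j=(r-1)|x|-\ell(\sigma)+1$ and
\[
b(\sigma)=\sum_{k=1}^r\sum_{p\in U_k}(-1)^{\lambda(k,p)}\,\kappa\big(u_1,\dots,u_k|_{U_k\setminus\{p\}},\dots,u_r\big)-(-1)^j\sum_v\sgn(v)\,\kappa(\sigma/v).
\]
Here
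\[
\lambda(k,p)=|t(u_1)|+\dots+|t(u_{k-1})|+\#\{0\leq p'<p\mid p'\notin U_k\}.
\]
The last sum in $b(\sigma)$ runs over the elementary arrows $v$ that are initial factors of every $u_k$, and $\sigma/v$ is the tuple at $t(v)$ obtained by removing $v$ from each entry.

Order the arrows out of $x$ first lexicographically by type and then by the given order. Let $\sigma_0$ be the lexicographically least rotation of $\sigma$. For $0\leq k<r$ write $\rho^k\sigma_0=\varepsilon_k\sigma_k$ in $C(X_x)^{\ot r}$, where $\sigma_k$ is a tuple and $\varepsilon_k$ is the Koszul sign. Put $b_k=\varepsilon_kb(\sigma_k)$, and define
\begin{equation}\label{eq:kappa}
\kappa(\sigma_k)=
\begin{cases}
b_0&\text{if $j$ is even and $k=0$,}\\
0&\text{if $j$ is even and $k>0$,}\\
-\varepsilon_k(b_0+\dots+b_k)&\text{if $j$ is odd.}
\end{cases}
\end{equation}

\begin{proposition}
These coefficients define a natural normalized connected $r$-diagonal. For a mod $r$ cocycle $\alpha$ of degree $m$, the class $\power^i[\alpha]$ is represented by the cocycle
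\begin{equation}\label{eq:formula}
x\longmapsto\nu_m^{-1}\sum\kappa(u_1,\dots,u_r)\,\alpha(t(u_1))\cdots\alpha(t(u_r)).
\end{equation}
Here $|x|=m+i$, and the sum runs over the $r$-tuples of arrows from $x$ to objects of degree $m$. The unit $\nu_m$ is the residue of $\kappa(\id,\dots,\id)$ at the top cell $\iota_m$.
\end{proposition}

\begin{proof}
By induction, $\kappa(\sigma)$ depends only on $[\sigma]$. The flat coefficients of $\delta\mu$ vanish by Proposition~\ref{prop:set}. On a non-flat orbit we have $b(\sigma)=(\delta_+\mu)[\sigma]$, so \eqref{eq:diagonal} reads
\[
\tau_j\sum_k\kappa(\sigma_k)\,\sigma_k=\sum_kb_k\,\rho^k\sigma_0.
\]
Suppose that $\delta\mu$ vanishes in smaller lengths. As in the proof of Proposition~\ref{prop:extension}, the right-hand side is then annihilated by $\tau_{j+1}$. For even $j$ this means that all the $b_k$ are equal, and for odd $j$ that their sum is zero. In both cases \eqref{eq:kappa} solves the equation. Formula \eqref{eq:formula} is \eqref{eq:P}, and the description of $\nu_m$ follows from Corollary~\ref{cor:set}.
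\end{proof}

\begin{example}
Let $r=2$ and work modulo $2$. For an elementary arrow $v$, equation \eqref{eq:diagonal} gives $\kappa(v,\id)+\kappa(\id,v)=\kappa(\id,\id)=1$. Let $u<v$ be elementary arrows with the same source and type. Flat coefficients depend only on types, so $b(u,v)=b(v,u)=1$. Then \eqref{eq:kappa} gives $\kappa(u,v)=1$ and $\kappa(v,u)=0$. The non-flat tuples therefore contribute $\sum_p\binom{n_p}{2}$ to $\Sq^1(\alpha)(x)$, where $n_p$ is the number of arrows of type $\{p\}$ from $x$ to the support of $\alpha$.

If $X$ consists of two such arrows $x\to y$, the two flat terms cancel and this contribution is $1$. We recover the nontrivial $\Sq^1$ of the mod $2$ Moore spectrum.
\end{example}

\end{document}
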